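\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs,amsmath}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hi}{\mathscr{H}}
\newcommand{\dprod}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the global multiplicity bound for Random Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mallick and Krishna showed that, for Anderson type operators with finite rank perturbations and couplings of full support, a lower bound on eigenvalue multiplicity over a set of localized energies of positive measure passes to every finite volume restriction, and to the point spectrum away from the continuous one. We give a short proof, in which both conclusions are limits of the Green matrix inside one closed set of matrices. Apart from the spectral theorem and elementary measure theory, it needs only the uniqueness theorem for bounded analytic functions. It also gives more: the bound holds for every eigenvalue, embedded or not, and for the continuous spectrum.
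\end{abstract}

{\bf keywords:} Anderson type operators, Spectral multiplicity, Finite rank perturbations.

{\bf MSC-2020:} 47B80, 47A10, 47A55, 81Q10.

\section{Introduction}

Many models of disordered quantum systems are built from a fixed operator $H_0$ by attaching a random coupling to each member of a family of projections:
\begin{equation}\label{model}
H^\omega=H_0+\sum_{n\in\Nc}\omega_nP_n.
\end{equation}
Rank one projections give the tight binding model of Anderson \cite{PA}, and higher ranks give dimer and polymer models. Localization for the tight binding model goes back to \cite{FS,SW,AM}.

Once point spectrum is present, one can ask for its multiplicity. In the rank one case it is simple, by the work of Simon \cite{BS} and Jak\v{s}i\'{c}-Last \cite{JL}. For higher rank, Naboko-Nichols-Stolz \cite{NNS} proved simplicity in particular models, and Dolai-Mallick \cite{DM} bounded the multiplicity of the singular spectrum from above by that of the eigenvalues of $P_n(H^\omega-z)^{-1}P_n$. Degenerate eigenvalues do occur, as the examples of Mallick-Narayanan \cite{MN} show.

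Multiplicity is also tied to local statistics. The estimate behind Minami's Poisson limit \cite{NM} forces simple eigenvalues in the localized regime \cite{KM}, while for higher rank the general result is a compound Poisson limit \cite{HK}. Mallick and Krishna \cite{MK} proved that a lower bound on multiplicity spreads from a set of energies of positive measure, and deduced that degeneracy on such a set excludes Poisson statistics. Our purpose is to simplify the proof of their main result, \cite[Theorem 1.2]{MK}. Theirs is the only earlier proof known to us.

We work in the setting of \cite{MK}.

\begin{hypothesis}\label{hyp}
The operator $H_0$ is essentially self-adjoint on a domain $\mathcal{D}(H_0)$ in a separable Hilbert space $\Hi$. The $P_n$, $n\in\Nc$, are countably many mutually orthogonal projections of finite rank, with sum $I$ and with ranges in $\mathcal{D}(H_0)$. The $\omega_n$ are independent real random variables whose densities $g_n$ are positive almost everywhere. The operator \eqref{model} is almost surely essentially self-adjoint, and its closure, again written $H^\omega$, has a resolvent that is measurable in $\omega$.
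\end{hypothesis}

For a finite set $B\subset\Nc$ put $P_B=\sum_{n\in B}P_n$, and let $H^\omega_B=P_BH^\omega P_B$ act on $P_B\Hi$. The energies satisfying the Simon-Wolff condition \cite{SW} form the set
\begin{equation}\label{theta}
\Theta_p=\Big\{E\in\RR:\ \lim_{\epsilon\downarrow0}\norm{(H^\omega-E-i\epsilon)^{-1}P_n}<\infty\ \text{ a.s., for each } n\in\Nc\Big\}.
\end{equation}

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}. Let $J\subset\Theta_p$ have positive Lebesgue measure, and let $K\geq1$ be an integer. Suppose that almost surely every eigenvalue of $H^\omega$ in $J$ has multiplicity at least $K$. Then, almost surely:
\begin{enumerate}
\item for every finite $B\subset\Nc$, every eigenvalue of $H^\omega_B$ has multiplicity at least $K$;
\item every eigenvalue of $H^\omega$ has multiplicity at least $K$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
We compare this statement with \cite[Theorem 1.2]{MK}.
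\begin{enumerate}
\item There, conclusion (2) is obtained for the eigenvalues in a set $\Sigma^\omega$ (see \cite[Corollary 2.6]{MK}). It consists of those $E$ for which, for every finite $B$, the limits in \eqref{theta} with $n\in B$ are finite after Lebesgue almost every change of $\{\omega_n\}_{n\in B}$. We need no restriction on the energy.
\item The last sentence of Hypothesis \ref{hyp} is implicit in \cite{MK}. It is what makes $H^\omega$ a random self-adjoint operator.
\item Positivity of $g_n$ is written $supp(g_n)=\RR$ in \cite{MK}, and is used in our sense at the start of Section 2 there. The theorem is false if one asks only that the closed support be $\RR$. Take $\Hi=\CC^3$, $H_0=\mathrm{diag}(0,0,1)$, the single projection $I$, and $\omega$ uniform on a dense open set $U$ of finite measure. Then $\Theta_p=\Sigma^\omega=\RR$, and all eigenvalues in $J=\RR\setminus(U+1)$ are double, but $\omega+1$ is simple.
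\end{enumerate}
\end{remark}

The same method reaches the continuous spectrum. The next theorem therefore also covers the reading of \cite[Theorem 1.2(2)]{MK} as a statement about the multiplicity function on $\Sigma^\omega$.

\begin{theorem}\label{all}
Under the assumptions of Theorem \ref{main}, almost surely the spectral multiplicity function of $H^\omega$ is at least $K$ almost everywhere on $\RR$ with respect to the spectral measure of $H^\omega$.
\end{theorem}

\subsection*{Ideas of Proofs}

From \cite{MK} we take the first half of the strategy. One studies $H+\lambda P$ with $P=P_B$, and identifies its eigenspaces at $E\in J$ with eigenspaces of the boundary value of $G(z)=P(H-z)^{-1}P$. This identification is the usual Birman-Schwinger principle. One then carries the degeneracy into the upper half plane by a uniqueness theorem. The idea of letting $\im z\to\infty$ to obtain (1) is also from \cite{MK}.

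We change three things. First, the degeneracy is expressed by explicit polynomial equations (Lemma \ref{alg}). These replace the Euclidean algorithm over a field of analytic functions used in \cite{MK}, and show at once that the degenerate matrices form a closed set.

Second, both conclusions follow from this closedness. If $\Pi_E$ is the projection onto $\ker(H-E)$, then
$$PHP=\lim_{y\to\infty}\big(y^2G(iy)-iy\big),\qquad P\Pi_EP=\lim_{\epsilon\downarrow0}\big(-i\epsilon\,G(E+i\epsilon)\big).$$
The first limit replaces the Schur complement and eigenvalue perturbation argument of \cite[Corollary 2.4]{MK}. The second replaces all of \cite[Lemma 2.5 and Corollary 2.6]{MK}, that is, the return to boundary values, the spectral averaging and the exhaustion by cyclic subspaces.

Third, the passage from almost every $\lambda$ to almost every $E$, which is made without a separate argument in \cite[Lemma 2.2]{MK}, comes from a Lipschitz estimate (Lemma \ref{null}). It rests on the difference form of the Hellmann-Feynman identity. Continuous branches of eigenvalues embedded in the essential spectrum were studied earlier by Gordon \cite{AG}, whose results we do not use.

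\section{Proofs of the Theorems}

Write $\CC^+$ for the open upper half plane. We use the following classical theorem of F. and M. Riesz (see \cite[Chapter II]{JG}).

\begin{quote}
\emph{If $f$ is bounded and analytic on $\CC^+$, and $\lim_{\epsilon\downarrow0}f(E+i\epsilon)=0$ for all $E$ in a set of positive Lebesgue measure, then $f\equiv0$.}
\end{quote}

We begin by removing the randomness. Fix a finite $B\subset\Nc$ with $P_B\neq0$. For almost every $\omega$, the pair $H=H^\omega$, $P=P_B$ has these two properties, where $H_\lambda=H+\lambda P$:
\begin{itemize}
\item[(a)] for almost every $E\in J$, $\ \lim_{\epsilon\downarrow0}\norm{(H-E-i\epsilon)^{-1}P}<\infty$;
\item[(b)] for almost every $\lambda\in\RR$, every eigenvalue of $H_\lambda$ in $J$ has multiplicity at least $K$.
\end{itemize}
Indeed, (a) follows from $J\subset\Theta_p$ by Fubini's theorem. For (b), note that $H_\lambda=H^{\omega+\lambda1_B}$, where $1_B$ is the indicator of $B$. Since $g_n>0$ almost everywhere and $B$ is finite, the law of $\omega+\lambda1_B$ is absolutely continuous with respect to that of $\omega$. So for each $\lambda$ the assertion in (b) holds almost surely, and Fubini's theorem applies again.

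Let $N=\rank P$. We regard operators on $P\Hi$, in particular
$$G(z)=P(H-z)^{-1}P,\qquad z\in\CC^+,$$
as $N\times N$ matrices, and we set
$$\Mc=\{A\in\CC^{N\times N}:\ \dim\ker(A-x)\geq K\ \text{ for every } x\in\sigma(A)\}.$$
This set is preserved by the maps $A\mapsto aA+b$ with $a,b\in\CC$, $a\neq0$.

\begin{lemma}\label{alg}
The set $\Mc$ is the common zero set of a family of polynomials in the matrix entries. In particular it is closed.
\end{lemma}

\begin{proof}
If $K>N$, then $\Mc$ is empty and the constant polynomial $1$ will do. Otherwise let $q_A(x)$ run over the minors of $A-x$ of order $N-K+1$. These are polynomials in $x$ and the entries of $A$, and $A\in\Mc$ exactly when each $q_A$ vanishes on $\sigma(A)$. By the spectral mapping theorem, $q_A$ vanishes on $\sigma(A)$ exactly when the matrix $q_A(A)$ is nilpotent. So $\Mc$ is defined by the equations $q_A(A)^N=0$.
\end{proof}

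\begin{lemma}\label{null}
If $Z\subset\RR$ has Lebesgue measure zero, then so does the set of all eigenvalues of the operators $H_\lambda$, $\lambda\in Z$.
\end{lemma}

\begin{proof}
Let $H_\lambda\phi=E\phi$ and $H_{\lambda'}\phi'=E'\phi'$ with unit vectors $\phi,\phi'$. As $H$ is symmetric,
$$(E-E')\dprod{\phi'}{\phi}=(\lambda-\lambda')\dprod{\phi'}{P\phi}.$$
If $\norm{\phi-\phi'}\leq1$, then $\re\dprod{\phi'}{\phi}\geq\frac12$, and so $|E-E'|\leq2|\lambda-\lambda'|$. By separability, countably many sets of diameter at most $1$ cover the unit sphere of $\Hi$. The pairs $(\lambda,E)$ that have an eigenvector in a given one of these sets form the graph of a Lipschitz function on a subset of $\RR$. Each of these countably many functions maps null sets to null sets.
\end{proof}

\begin{lemma}\label{green}
If (a) and (b) hold, then $G(z)\in\Mc$ for every $z\in\CC^+$.
\end{lemma}

\begin{proof}
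Let $Z$ consist of $0$ and the exceptional values of $\lambda$ in (b). By Lemma \ref{null}, after deleting a null set from $J$ we may assume that (a) holds at every $E\in J$, and that $J$ contains no eigenvalue of any $H_\lambda$ with $\lambda\in Z$.

Fix $E\in J$. Then $H-E$ is injective. By (a) and monotone convergence in the spectral theorem, $P\Hi$ lies in the domain of $(H-E)^{-1}$. By dominated convergence, $G(E+i\epsilon)$ tends to the Hermitian matrix
$$G(E):=P(H-E)^{-1}P.$$
Suppose $G(E)v=xv$ with $v\neq0$ and $x\neq0$, and put $\lambda=-1/x\in\RR$. Then
$$(H_\lambda-E)(H-E)^{-1}v=v+\lambda G(E)v=0,$$
so $E$ is an eigenvalue of $H_\lambda$. Hence $\lambda\notin Z$, and therefore $\dim\ker(H_\lambda-E)\geq K$. Every $\phi$ in this kernel satisfies $\phi=-\lambda(H-E)^{-1}P\phi$. Thus $P$ maps the kernel injectively into $\ker(G(E)-x)$. We have shown that
\begin{equation}\label{bdry}
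\det G(E)=0\quad\text{or}\quad G(E)\in\Mc,\qquad\text{for each } E\in J.
\end{equation}

For $z\in\CC^+$ and $0\neq v\in P\Hi$ we have $\im\dprod{v}{G(z)v}=\im z\,\norm{(H-z)^{-1}v}^2>0$. So $G(z)$ is invertible and $\norm{(G(z)+i)^{-1}}\leq1$. For $z\in\CC^+\cup J$ put
$$W(z)=G(z)(G(z)+i)^{-1}=I-i(G(z)+i)^{-1}.$$
This matrix has the same eigenspaces and the same kernel as $G(z)$, and it is bounded and analytic on $\CC^+$. Let $F$ be any of the polynomials of Lemma \ref{alg}. The bounded analytic function
$$f(z)=\det W(z)\cdot F(W(z))$$
satisfies $f(E+i\epsilon)\to0$ for every $E\in J$, by \eqref{bdry}. The Riesz theorem gives $f\equiv0$. Since $\det W(z)\neq0$ on $\CC^+$, we get $F(W(z))=0$ there. So $W(z)\in\Mc$, and hence $G(z)\in\Mc$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
There are countably many finite sets $B$. So for almost every $\omega$, Lemma \ref{green} applies to $H=H^\omega$ and all nonzero $P=P_B$ at once. Fix such an $\omega$.

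(1) By the spectral theorem, $-iy(H-iy)^{-1}\to I$ strongly as $y\to\infty$. As $P\Hi$ lies in the domain of $H$,
$$y^2G(iy)-iy=-iy\,P(H-iy)^{-1}HP\longrightarrow PHP=H^\omega_B.$$
The left side lies in the closed set $\Mc$, so $H^\omega_B\in\Mc$.

(2) Let $E$ be an eigenvalue of $H$, with eigenprojection $\Pi_E$. Choose $P=P_n$ with $\Pi_EP\neq0$, which is possible since $\sum_nP_n=I$. By the spectral theorem,
$$-i\epsilon\,G(E+i\epsilon)\longrightarrow P\Pi_EP\qquad\text{as }\epsilon\downarrow0,$$
so $P\Pi_EP\in\Mc$. This matrix is Hermitian and nonzero, so it has a nonzero eigenvalue, whose multiplicity is at least $K$. Hence $\rank\Pi_E\geq\rank P\Pi_EP\geq K$. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{all}:}
Keep $\omega$ as above. Represent $H$ as multiplication by $E$ in a direct integral $\int^\oplus\Hi_E\,d\nu(E)$, so that the multiplicity function is $m(E)=\dim\Hi_E$. Let $P=P_n\neq0$, take an orthonormal basis $e_1,\dots,e_N$ of $P\Hi$, and let $M(E)$ be the Gram matrix of the vectors $e_j(E)\in\Hi_E$. Then
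$$M(E)\geq0,\qquad \rank M(E)\leq m(E),\qquad G(z)=\int\frac{M(E)}{E-z}\,d\nu(E).$$

Let $R$ be an orthogonal projection in $P\Hi$ of rank less than $K$. Given $z\in\CC^+$, let $x$ be an eigenvalue of $G(z)$ with largest imaginary part. By Lemma \ref{green}, its eigenspace contains a unit vector $v$ with $Rv=0$. Since $\im G(z)\geq0$,
$$\tr\big((I-R)\im G(z)\big)\geq\dprod{v}{(\im G(z))v}=\im x\geq\tfrac1N\tr\im G(z).$$
Both ends are Poisson integrals of finite measures, so Stieltjes inversion gives
\begin{equation}\label{trace}
\tr\big((I-R)M(E)\big)\geq\tfrac1N\tr M(E)\qquad\text{for $\nu$-almost every } E.
\end{equation}
Using a countable dense set of projections $R$, we may take the exceptional set to be independent of $R$.

Let $\Delta=\{E:m(E)<K\}$. For $E\in\Delta$ we can choose $R$ to be the projection onto the range of $M(E)$, and then \eqref{trace} forces $M(E)=0$. So $M=0$ $\nu$-almost everywhere on $\Delta$, which means $1_\Delta(H)P_n=0$. Summing over $n$ gives $1_\Delta(H)=0$. \qed

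\begin{thebibliography}{99}

\bibitem{PA} P. W. Anderson. Absence of diffusion in certain random lattices. \emph{Phys. Rev.} 109 (1958), 1492--1505.

\bibitem{FS} J. Fr\"ohlich and T. Spencer. Absence of diffusion in the Anderson tight binding model for large disorder or low energy. \emph{Comm. Math. Phys.} 88 (1983), 151--184.

\bibitem{SW} B. Simon and T. Wolff. Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians. \emph{Comm. Pure Appl. Math.} 39 (1986), 75--90.

\bibitem{AM} M. Aizenman and S. Molchanov. Localization at large disorder and at extreme energies: an elementary derivation. \emph{Comm. Math. Phys.} 157 (1993), 245--278.

\bibitem{BS} B. Simon. Cyclic vectors in the Anderson model. \emph{Rev. Math. Phys.} 6 (1994), 1183--1185.

\bibitem{JL} V. Jak\v{s}i\'{c} and Y. Last. Simplicity of singular spectrum in Anderson-type Hamiltonians. \emph{Duke Math. J.} 133 (2006), 185--204.

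\bibitem{NNS} S. Naboko, R. Nichols and G. Stolz. Simplicity of eigenvalues in Anderson-type models. \emph{Ark. Mat.} 51 (2013), 157--183.

\bibitem{DM} D. R. Dolai and A. Mallick. A theorem on the multiplicity of the singular spectrum of a general Anderson-type Hamiltonian. \emph{J. Spectr. Theory} 11 (2021), 1953--1985.

\bibitem{MN} A. Mallick and P. A. Narayanan. On multiplicity of spectrum for Anderson type operators with higher rank perturbations. arXiv:1808.05820.

\bibitem{NM} N. Minami. Local fluctuation of the spectrum of a multidimensional Anderson tight binding model. \emph{Comm. Math. Phys.} 177 (1996), 709--725.

\bibitem{KM} A. Klein and S. Molchanov. Simplicity of eigenvalues in the Anderson model. \emph{J. Stat. Phys.} 122 (2006), 95--99.

\bibitem{HK} P. D. Hislop and M. Krishna. Eigenvalue statistics for random Schr\"odinger operators with non rank one perturbations. \emph{Comm. Math. Phys.} 340 (2015), 125--143.

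\bibitem{MK} A. Mallick and M. Krishna. Global multiplicity bounds and spectral statistics for random operators. \emph{Rev. Math. Phys.} 32 (2020), no. 9, 2050025. Statement numbers refer to arXiv:1803.06895v4.

\bibitem{AG} A. Y. Gordon. A spectral alternative for continuous families of self-adjoint operators. \emph{J. Spectr. Theory} 3 (2013), 129--145.

\bibitem{JG} J. B. Garnett. \emph{Bounded Analytic Functions}. Graduate Texts in Mathematics 236, Springer, 2007.

\end{thebibliography}

\end{document}
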